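\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\q}{\quad}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\bsn}{\par\bigskip\noindent}
\newcommand{\msn}{\par\medskip\noindent}
\newcommand{\skn}{\par\smallskip\noindent}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bt}{\widetilde{b}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\Gr}{{\rm Gr}}
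\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\cl}[1]{\langle #1\rangle}
\begin{document}
\title[Jordan blocks and roots of $b$-functions]
{Jordan blocks of Milnor monodromies and\\ multiplicities of roots of $b$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, in every dimension, the exact relation between the size $k$ of the largest Jordan block of the Milnor monodromy and the highest multiplicity $m$ of a root of the reduced Bernstein-Sato polynomial. An isolated singularity in $n$ variables with these invariants exists if and only if $m\les k$ and $n\ges k+2\lceil k/m\rceil-2$. In particular, a squarefree reduced Bernstein-Sato polynomial forces the monodromy to have finite order only for $n\les 3$. The main point is that a Jordan block can be distributed among the roots in an arbitrarily prescribed way by $\mu$-constant deformations of one singularity. This also gives arbitrarily long strings of roots which are invisible to the $D$-modules generated by rational powers of the function.
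\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bsn
Let $f:(\C^n,0)\to(\C,0)$ be a holomorphic germ with an isolated critical point. We write $H=\bigoplus_\la H_\la$ for its vanishing cohomology, decomposed according to the eigenvalues of the monodromy, and $\bt_f(s)=b_f(s)/(s+1)$ for its reduced Bernstein-Sato polynomial. Malgrange \cite{Ma2} identified $\bt_f(s)$ with the minimal polynomial of the residue $-\dd_tt$ on $\Ht''_f/t\Ht''_f$, where $\Ht''_f$ is the saturated Brieskorn lattice. So the roots of $\bt_f(s)$ determine the eigenvalues of the monodromy. It is much less clear what their {\it multiplicities} say about it. Set
$$\aligned k(f)&:=\hbox{the largest size of a Jordan block of the monodromy on $H$},\\
m(f)&:=\hbox{the highest multiplicity of a root of $\bt_f(s)$}.\endaligned$$

It was asked for a long time whether the monodromy and the exponential of the residue have the same Jordan form, which would give $m(f)=k(f)$. M.~Saito \cite{Sa3} disproved this by an example in three variables, where a block of size 2 is shared by two roots. The same example has a root $-\al$ with $\D f^{-\al}=\D f^{-\al+1}$, answering a question of Budur and Walther. It remains to find out what does hold.
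\msn
{\bf Question 1.} Which triples $(n,m(f),k(f))$ occur? In particular, does the monodromy have finite order if all the roots of $\bt_f(s)$ are simple?
\ms
We give a complete answer.
\msn
{\bf Theorem 1.} {\it Let $n,m,k$ be positive integers. There is an isolated singularity $f$ in $n$ variables with $m(f)=m$ and $k(f)=k$ if and only if}
$$m\,\les\,k\,\les\,m\Bigl(\Bigl\lfloor\frac{n-k}{2}\Bigr\rfloor+1\Bigr).\leqno(1)$$
\sk
The second inequality is equivalent to $n\ges k+2\lceil k/m\rceil-2$. For $m=1$ we get the following.
\msn
{\bf Corollary 1.} {\it For the isolated singularities in $n$ variables with $\bt_f(s)$ squarefree, the possible values of $k(f)$ are exactly the positive integers $k\les(n+2)/3$. Thus the second part of Question~$1$ has a positive answer for $n\les3$, and a negative answer for every $n\ges4$.}
\ms
The necessity of (1) is a short application of Hodge theory, and it extends to non-isolated singularities, see (4.4). The substance of Theorem~1 is the sufficiency. Here one has to cut {\it all} the Jordan blocks of a singularity into small pieces, and to do so in the lowest dimension which Hodge theory permits. This follows from a more precise result.
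\msn
{\bf Theorem 2.} {\it Let $k\ges2$, $j\ges1$, and $n=k+2j$. There is a polynomial $f_0$ in $n$ variables with an isolated singularity at $0$ having the following properties.
\skn
{\rm(a)} The space $H_{-1}$ is a single Jordan block of size $k$. We have $\dim H_1<k$, and $\dim H_\la\les1$ for $\la\ne\pm1$.
\skn
{\rm(b)} For any non-negative integers $m_0,\dots,m_j$ with sum $k$, there is a $\mu$-constant deformation $f$ of $f_0$, obtained by adding at most $j$ monomials, such that
$$\bt_f(s)=b'(s)\,\prod_{i=0}^j\bigl(s+i+\tfrac12\bigr)^{m_i},\leqno(2)$$
where $b'(s)$ has no root in $\frac12+\Z$ and no root of multiplicity greater than $\max_im_i$.}
\ms
If $H_{-1}$ is a single block of size $k$, then Hodge theory confines the roots in $\frac12+\Z$ to the $j+1$ values in (2), and their multiplicities add up to $k$. So Theorem~2 says that every possibility left open by Hodge theory is realized near one and the same singularity. Combining it with \cite[Theorem~1]{Sa3}, we get the following.
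\msn
{\bf Corollary 2.} {\it For $f$ as in Theorem~$2\,{\rm(b)}$ with all the $m_i$ positive, the numbers $-\frac12,-\frac32,\dots,-j+\frac12$ are roots of $b_f(s)$ with multiplicities $m_0,\dots,m_{j-1}$, and yet}
$$\D f^{1/2}=\D f^{-1/2}=\cdots=\D f^{-j+1/2}\ne\D f^{-j-1/2}.$$
\sk
We now compare with earlier work. The inequality $m(f)\les k(f)$ is contained in \cite{Ma2}. Blocks of the maximal size $k=n$ were constructed in \cite{Ma1}, and their relation with multiple roots is studied in \cite{Va2}, \cite{MTV}. For the eigenvalues of the residue versus the spectral numbers, see \cite[1.8]{Sa3}. L\H{o}rincz and Yang \cite{LY} observe that the nilpotency order of the monodromy on the nearby cycles is bounded by the sum of the multiplicities in a class modulo $\Z$, and that the generic determinant attains this bound. The determinants of size at least 3 have simple roots and a non-semisimple monodromy on the vanishing cycle sheaf, but their singularities are not isolated. We know of no earlier isolated singularity with $m(f)=1<k(f)$. The example in \cite{Sa3} cannot be one, by Corollary~1.
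\sk
The idea of adding a monomial above the Newton boundary, and of reading off its effect from a Taylor expansion in the parameter, is taken from \cite[Example~4.2]{Sa3}. Two further ingredients are needed. The first is a polynomial with $n+1$ monomials whose exponents are chosen by a sieve, so that all the eigenvalues other than $\pm1$ are simple. The second is Proposition~(3.2), which controls every term of the Taylor expansion of every monomial form at the relevant exponents. This lets us compute the saturation exactly on $H_{-1}$. We do not classify the behavior of eigenspaces consisting of several Jordan blocks.
\sk
Section~1 collects the known results which we use. The polynomial $f_0$ is constructed in Section~2, and its deformations are analyzed in Section~3. The theorems are deduced in Section~4.

\bs\bs
\vbox{\centerline{\bf \S1. Preliminaries}
\bsn
We recall here the facts needed later. We assume $n\ges2$, and set $\N=\Z_{\ges0}$.}
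\msn
{\bf 1.1.~The filtration $G$.} Let $H''_f\subset\G_f$ be the Brieskorn lattice and the Gauss-Manin system, see \cite{Sa2}, \cite{SS}. Every element of $\G_f$ is a series of components lying in the generalized eigenspaces $\G_f^\al$ of $\dd_tt$ ($\al\in\Q$). The elements of $H''_f$ have only components with $\al>0$. Set $N:=\al-\dd_tt$ on $\G_f^\al$. The bijections $\dd_t:\G_f^{\al+1}\to\G_f^\al$ commute with $N$. We use them to identify all the $\G_f^\al$ such that $e^{-2\pi i\al}=\la$ with $H_\la$. Then $N$ is a nonzero multiple of the logarithm of the unipotent part of the monodromy.

For $u\in\Z_{>0}^n$, we denote by $[u]\in H''_f$ the class of
$$x^u\,\frac{\ddd x_1}{x_1}\wedge\cdots\wedge\frac{\ddd x_n}{x_n},$$
and by $\cl u_\al\in H_\la$ its component in $\G_f^\al$. With $\Ht''_f=\sum_i(\dd_tt)^iH''_f$ and $V$ the filtration by the exponent $\al$, we have
$$G_\al:=\Gr_V^\al\Ht''_f=\sum_{u\in\Z_{>0}^n}\C[N]\,\cl u_\al\,\subset\,H_\la.\leqno(1.1.1)$$
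To see the equality, note that a suitable polynomial in $\dd_tt$ kills the finitely many components with exponents in $(0,\al)$ and is the identity on $\G_f^\al$, and that forms vanishing to sufficiently high order have no component in $\G_f^\al$. We have $G_{\al-1}\subset G_\al$, and $G_\al=0$ for $\al\les0$. (For $\al=\be+i$ with $\be\in(0,1]$, this subspace is called $G_i$ in \cite{Sa3}.) Malgrange's theorem \cite{Ma2} reads
$${\rm mult}_{s=-\al}\,\bt_f(s)=\min\{r\in\N\mid N^rG_\al\subset G_{\al-1}\}.\leqno(1.1.2)$$
By \cite[Theorem~1 and (6)]{Sa3}, we have for positive $\al\in\Q\setminus\Z$
$${\rm length}\,\bigl(\D f^{-\al}/\D f^{-\al+1}\bigr)=\dim\,(G_\al+NH_\la)/(G_{\al-1}+NH_\la).\leqno(1.1.3)$$

Adding the square of a new variable to $f$ shifts $\dd_tt$ by $\frac12$, by the Thom-Sebastiani theorem for Brieskorn lattices \cite{SS}. So it changes neither $m(f)$ nor $k(f)$.
\msn
{\bf 1.2.~Hodge theory.} The spaces $H_{\ne1}=\bigoplus_{\la\ne1}H_\la$ and $H_1$ carry mixed Hodge structures, whose filtrations are compatible with the decomposition into the $H_\la$. Their weight filtrations $W$ are the monodromy filtrations of $N$ centered at $n-1$ and $n$ respectively, see \cite{St}. The description of the Hodge filtration $F$ by the Brieskorn lattice (\cite{Va3}, \cite{SS}) gives
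$$F^{n-1-i}H_\la\subset G_{\be+i}\q\q\bigl(\la=e^{-2\pi\sqrt{-1}\be},\ \be\in(0,1],\ i\in\Z\bigr).\leqno(1.2.1)$$
Since $F^0H=H$, we get in particular
$$G_\al=H_\la\q\hbox{for}\,\,\,\al>n-1.\leqno(1.2.2)$$
\msn
{\bf 1.3.~$\mu$-constant deformations.} Assume $f_\tau=f_0+\sum_l\tau_lx^{z_l}$ has constant Milnor number at $0$. For $\tau$ in a small polydisc, the vanishing cohomologies are identified by the Gauss-Manin connection, compatibly with the monodromy. The components $\cl u_\al^\tau$ for $f_\tau$ are holomorphic on this polydisc, and $\dd_{\tau_l}[u]=-\dd_t[u+z_l]$, see \cite{AGV}, \cite[4.2]{Sa3}. Hence, in multi-index notation,
$$\cl u_\al^\tau=\sum_\nu\frac{(-\tau)^\nu}{\nu!}\,\Bigl\langle u+\sum_l\nu_lz_l\Bigr\rangle^0_{\al+|\nu|}\q\q(\al>0).\leqno(1.3.1)$$
\msn
{\bf 1.4.~Varchenko's formula.} If the isolated singularity $f$ is Newton non-degenerate (not necessarily convenient), then by \cite{Va1} the characteristic polynomial of its monodromy is
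$$(T-1)^{(-1)^n}\prod_{I\ne\emptyset}\,\prod_\Gamma\,\bigl(T^{\ell(\Gamma)}-1\bigr)^{(-1)^{n-|I|}\,{\rm vol}(\Gamma)}.\leqno(1.4.1)$$
Here $I\subset\{1,\dots,n\}$, and $\Gamma$ runs over the compact faces of the Newton polyhedron which lie in $\R^I$ and have dimension $|I|-1$. The integer $\ell(\Gamma)$ is the lattice distance of $\Gamma$ from $0$, and ${\rm vol}(\Gamma)$ is its normalized volume. If $\Gamma$ is a simplex, then $\ell(\Gamma)\,{\rm vol}(\Gamma)$ is the index in $\Z^I$ of the lattice spanned by its vertices.
\msn
{\bf 1.5.~Ekedahl's sieve.} Let $Y$ be a closed subscheme of an affine space ${\mathbb A}_\Z^r$ such that $Y_\Q$ has codimension at least 2, and $Y({\mathbb F}_p)\ne{\mathbb F}_p^r$ for every odd prime $p$. Fix a nonempty open polyhedral cone in $\R^r$ and a class in $(\Z/4)^r$. Then the points of $\Z^r$ in this cone and this class whose reduction modulo $p$ lies outside $Y$ for every odd prime $p$ have positive density. See \cite{Ek} and \cite[Lemmas 20 and 21]{PS}.

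\bs\bs
\vbox{\centerline{\bf \S2. Construction of the polynomial $f_0$}
\bsn
We define $f_0$, compute the eigenvalues of its monodromy, and establish the relations among its monomial forms.}
\msn
{\bf 2.1.~Notation.} Fix $k\ges2$, $j\ges1$, and $n=k+2j$. The indices $i\in\{1,\dots,n\}$ are read cyclically, modulo $n$. For a subset $S$ of $k$ indices and $w\in S$, let $g_w$ be the number of indices lying strictly between $w$ and the next element of $S$, so that $\sum_wg_w=2j$. We choose $S$ such that
$$\hbox{$g_w\les1$ for all $w$ if $2j\les k$,\q and\q $g_w=1$ for all but one $w$ if $2j>k$.}\leqno(2.1.1)$$
For integers $a_i\ges2$ and $b_w\ges2$ ($w\in S$), set
$$f_0:=\sum_{i=1}^nx_i^{a_i}x_{i+1}+\prod_{w\in S}x_w^{b_w}.$$
Put $b_i:=0$ for $i\notin S$. Let $A:=\{1,\dots,n\}\cup\{*\}$, and denote the exponents of these $n+1$ monomials by $p_\ka\in\N^n$ ($\ka\in A$), the last one being $p_*$. Let $\ee_\ka$ be the standard basis of $\R^A$. For $c\in\R^A$, set $|c|:=\sum_\ka c_\ka$ and $\pi(c):=\sum_\ka c_\ka p_\ka$, that is,
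$$\pi(c)_i=c_{i-1}+a_ic_i+b_ic_*.\leqno(2.1.2)$$
Inequalities between vectors are understood entrywise.

The determinant of $p_1,\dots,p_n$ is $D:=\prod_ia_i-(-1)^n$. The kernel of $\pi$ is spanned by the vector $q\in\Z^A$ given by
$$q_*=-D,\q\q q_i=\sum_{h=1}^n(-1)^{n-h}\,a_{i+1}\cdots a_{i+h-1}\,b_{i+h}.\leqno(2.1.3)$$
By Cramer's rule, $q_\ka$ is, up to sign, the determinant of the $p_{\ka'}$ with $\ka'\ne\ka$. Set $d:=-|q|$. From $\pi(q)=0$ we get
$$q_{i-1}=-a_iq_i\q\hbox{for}\,\,\,i\notin S.\leqno(2.1.4)$$
\msn
{\bf 2.2.~Lemma.} {\it For any $M\ges2$, the exponents can be chosen so that
\skn
{\rm(i)} $b_w\ges M$ and $a_i\ges Mb_w$ for all $w\in S$ and all $i$,
\skn
{\rm(ii)} $q_w\equiv2\bmod4$ for $w\in S$, and $q_\ka$ is odd for $\ka\in A\setminus S$,
\skn
{\rm(iii)} no odd prime divides two of the $k+1$ integers $q_w$ $(w\in S)$ and $Dd$.}
\msn
{\it Proof.} Regard the $q_w$ and $Dd$ as polynomials in the $a_i$ and $b_w$. By (2.1.3) we have $q_w=a_{w+1}\cdots a_{w+g_w}q'_w$, where $q'_w$ is a linear form in the $b$'s. If $w'$ is the element of $S$ following $w$, then the coefficient of $b_{w'}$ in $q'_w$ is $\pm1$, and the other coefficients are non-constant monomials. So the $q'_w$ are irreducible and pairwise non-proportional, and the $q_w$ are pairwise coprime. They are also coprime to $Dd$, since their irreducible factors vanish at the origin while $Dd$ does not. Thus the locus $Y$ where two of these $k+1$ polynomials vanish has codimension at least 2 over $\Q$. If all the $a_i$ are 1, one of the $b_w$ is 1, and the others are 0, then every $q_w$ is $\pm1$. This point lies outside $Y$ modulo every prime.

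Next we find a class modulo 4 on which (ii) holds. Set $y_i:=2$ for $i\in S$, and $y_i:=1$ otherwise. Take
$$a_i\equiv-y_{i-1}\,\,\,(i\notin S),\q\q a_w\equiv0,\q b_w\equiv-(-1)^ny_{w-1}\,\,\,(w\in S).$$
Then $D\equiv-(-1)^n$ and $y_{i-1}+a_iy_i\equiv b_iD$ for all $i$. The $q_i$ solve the same linear system, whose determinant $D$ is odd. So $q_i\equiv y_i\bmod 4$.

We now apply (1.5) to this class and to the cone $\{a_i>Mb_w>0\}$. The points with some $b_w<M$ have density zero. The lemma follows.
\ms
From now on the exponents are as in Lemma~(2.2), with $M$ sufficiently large in terms of $n$ alone. By $o(1)$ we mean a quantity tending to $0$ as $M\to\infty$, uniformly in all data except $n$.

By (2.1.3) and (i), we have $q_w=(b_w+o(1))\prod_{i\ne w}a_i$ for $w\in S$. So $q_w>0$ and $q_w/D=o(1)$. By (2.1.4), the integer $q_{w+h}$ has sign $(-1)^h$ and divides $q_{w+h-1}$ for $1\les h\les g_w$. The set $A\setminus S$ has $2j+1$ elements. We thus get
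$$\hbox{$d$ is positive and odd,\q $q_\ka\ne0\,\,\,(\ka\in A)$,\q $\gcd(d,q_i)=1\,\,\,(1\les i\les n)$.}\leqno(2.2.1)$$
As $\gcd(D,q_w)=1$, the $p_\ka$ generate $\Z^n$. Hence, for $c\in\Q^A$,
$$\pi(c)\in\Z^n\ \Longrightarrow\ \hbox{$c\in\Z^A+\sigma q$ and $|c|\in\Z-\sigma d$ for some $\sigma\in\Q$.}\leqno(2.2.2)$$
Finally we set
$$\ga:=\tfrac12\sum_{\ka\in A\setminus S}\ee_\ka,\q\hbox{so that}\q|\ga|=j+\tfrac12.$$
By (ii) we have $\ga\equiv q/2\bmod\Z^A$. So $\pi(\ga)$ is an integral vector. Its entries are at least $M/2$.
\msn
{\bf 2.3.~Lemma.} {\it The faces $\Gamma$ appearing in $(1.4.1)$ for $f_0$ correspond bijectively to the pairs $(w,h)$ with $w\in S$ and $0\les h\les g_w$. Here $I$ is the complement of $\{w+1,\dots,w+h\}$, and $\Gamma$ is the simplex with vertices $p_*$ and $p_i$ $(i\in I\setminus\{w\})$. We have $\ell(\Gamma)=|q_{w+h}|$ and ${\rm vol}(\Gamma)=1$. For $h=0$, the linear form $v=(v_1,\dots,v_n)$ which equals $1$ on $\Gamma$ satisfies}
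$$v_i\ges\frac1{2a_i}\,\,\,(i\ne w),\q\q v_w\ges\frac1{2b_w},\q\q v(p_w)\ges M-k.\leqno(2.3.1)$$
\msn
{\it Proof.} Since $|q|\ne0$, the $p_\ka$ lying on a compact face are linearly independent. So a face $\Gamma$ as in (1.4.1) is a simplex with $|I|$ vertices. Let $v$ be the linear form on $\R^I$ which equals 1 on $\Gamma$. Its coefficients are positive, and $v_i<1/a_i$ whenever $p_i$ is a vertex.

We first check that $p_*$ is a vertex. If $|I|=n$ and it were not, we would get $v(p_*)<k/M<1$, which is absurd. If $|I|<n$, then at most $|I|-1$ of $p_1,\dots,p_n$ lie in $\R^I$, with equality only if $I$ is a cyclic interval. In both cases we conclude that $S\subset I$, and that the vertices are $p_*$ and the $p_i$ with $i\in I\setminus\{w\}$ for one index $w$, which is the last element of $I$ if $|I|<n$. We must have $w\in S$, since otherwise $v(p_*)<1$ again. So $\Gamma$ is of the stated form.

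Conversely, let $(w,h)$ be given. For $v_w\in[0,\frac12]$, define $v_i:=(1-v_{i+1})/a_i$ successively for $i=w-1,w-2,\dots$ in $I\setminus\{w\}$. Then $1/(2a_i)\les v_i\les1/a_i$, and $v(p_*)-b_wv_w\in[0,k/M]$. So $v(p_*)=1$ for some value $v_w\ges(1-k/M)/b_w$. If $h>0$, no other $p_\ka$ lies in $\R^I$. If $h=0$, the only other one is $p_w$, and $v(p_w)\ges a_wv_w\ges M-k$. So we get a face, and (2.3.1) holds.

Consider the determinant $\pm q_{w+h}$ of the $p_\ka$ with $\ka\ne w+h$. The coordinates $w+1,\dots,w+h$ occur there only in $p_w,\dots,p_{w+h-1}$, and form a triangular block with 1 on the diagonal. So the vertices of $\Gamma$ span a lattice $\Lambda$ of index $|q_{w+h}|$ in $\Z^I$. It remains to show that $v:\Z^I/\Lambda\to\Q/\Z$, whose image has order $\ell(\Gamma)$, is injective. An element of the kernel is represented by $\pi(c)$, where $c$ is supported on the vertices and $|c|\in\Z$. As $c_{w+h}=0$, the number $\sigma$ in (2.2.2) satisfies $\sigma q_{w+h}\in\Z$ and $\sigma d\in\Z$. Hence $\sigma\in\Z$ by (2.2.1), and $c$ is integral. The lemma is proved.
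\msn
{\bf 2.4.~Proposition.} {\it Let $f=f_0+\sum_l\tau_lx^{z_l}$ with $\tau_l\in\C$, where the $z_l$ lie in the interior of the Newton polyhedron of $f_0$ and have all entries at least $2$. Then $f$ has an isolated singularity at $0$, its Milnor number is independent of $\tau$, and
$$\dim H_{-1}=k,\q\q\dim H_1<k,\q\q\dim H_\la\les1\,\,\,(\la\ne\pm1).$$
If $k\les2j+1$, then also $\dim H_1\les1$.}
\msn
{\it Proof.} The exponents on each compact face are linearly independent, so $f$ is non-degenerate. Suppose that the critical locus contains a non-constant arc through $0$. Let $I$ be the set of coordinates which do not vanish identically on it. If $f|_{\C^I}\ne0$, the leading coefficients of the arc give a critical point in the torus of the polynomial of a compact face. This is impossible, so $f|_{\C^I}=0$. Hence there is $i\in I$ with $i+1\notin I$. The only monomial of $f$ of degree 1 in $x_{i+1}$ is $x_i^{a_i}x_{i+1}$. Thus $\dd f/\dd x_{i+1}=x_i^{a_i}\ne0$ on the arc, a contradiction.

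By (1.4.1) and Lemma~(2.3), the characteristic polynomial of the monodromy is
$$(T-1)^{(-1)^n}\prod_{w\in S}P_w(T),\q\q P_w(T):=\prod_{h=0}^{g_w}\bigl(T^{|q_{w+h}|}-1\bigr)^{(-1)^h}.$$
It does not depend on $\tau$. Since $q_{w+h}$ divides $q_{w+h-1}$, the order of $P_w$ at any $\la$ is 0 or 1, and it is 0 unless $\la^{q_w}=1$. We have $\gcd(q_w,q_{w'})=2$ for $w\ne w'$, so the eigenvalues other than $\pm1$ are simple. Each $P_w$ vanishes at $-1$ by Lemma~(2.2)(ii). Finally
$$\dim H_1=g+(-1)^n\q\hbox{with}\q g:=\#\{w\in S\mid g_w\hbox{ is even}\}.$$
Here $g\equiv k\equiv n\bmod2$. By (2.1.1) we have $g\les1$ if $k\les2j+1$, and $g=k-2j$ otherwise. This gives the remaining assertions.
\msn
{\bf 2.5.~Contiguity relations.} In the rest of this section we work with $f_0$. The relations below are those familiar from hypergeometric systems \cite{GKZ}. Let $u\in\N^n$ with $u_{i'}>0$ for all $i'\ne i$. The $(n-1)$-form $\eta=x^u\bigwedge_{i'\ne i}\ddd x_{i'}/x_{i'}$ is holomorphic. The identity $\dd_t^{-1}[\ddd\eta]=[\ddd f_0\wedge\eta]$ gives
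$$u_i\,\dd_t^{-1}[u]=\sum_{\ka\in A}p_{\ka,i}\,[u+p_\ka],\leqno(2.5.1)$$
where terms with coefficient zero are omitted. For $u\in\Z^n_{>0}$ we also have $t[u]=\sum_\ka[u+p_\ka]$.

Call $c\in\Q^A$ {\it admissible} if $\pi(c)\in\Z_{>0}^n$, and set in this case
$$\cl c:=\cl{\pi(c)}_{|c|}.$$
This vanishes if $|c|\les0$. Since $|q|\ne0$, the map $c\mapsto(\pi(c),|c|)$ is bijective. So each pair $(u,\al)$ comes from a unique admissible $c$. Applying $\dd_t$ to the above relations and taking components, we obtain
$$\sum_\ka p_{\ka,i}\,\cl{c+\ee_\ka}=\pi(c)_i\,\cl c\q(1\les i\les n),\q\q\sum_\ka\cl{c+\ee_\ka}=(|c|-N)\cl c.$$
The unique solution of these $n+1$ equations is
$$\cl{c+\ee_\ka}=\Bigl(c_\ka+\frac{q_\ka}{d}N\Bigr)\cl c.\leqno(2.5.2)$$
The factor on the right is invertible if $c_\ka\ne0$, and is a nonzero multiple of $N$ if $c_\ka=0$.

We treat the eigenvalues $-1$ and $1$ together by means of $\theta\in\{1,2\}$, with the following convention:
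$$\hbox{the value $\theta=2$ is considered only if $k\ges2j+2$.}\leqno(2.5.3)$$
In that case all the $g_w$ are at most 1. Set $\xi_\theta:=\cl{\theta\ga}$, so that $\xi_1\in H_{-1}$ and $\xi_2\in H_1$. By (2.5.2), for $c\in\theta\ga+\N^A$ we have
$$\C[N]\,\cl c=\C[N]\,N^{\#\{w\in S\,\mid\,c_w>0\}}\,\xi_\theta.\leqno(2.5.4)$$
\msn
{\bf 2.6.~Lemma.} {\it Let $c$ be admissible with $|c|\in\frac\theta2+\Z$ and $\cl c\ne0$. Then $c\in\theta\ga+\Z^A$, and $c_w\les0$ for some $w\in S$.}
\msn
{\it Proof.} For a large integer $r$, the vector $c':=c+rq$ is admissible and $|c'|\les0$. So $\cl{c'}=0$. Let $c''$ be the entrywise maximum of $c$ and $c'$. Then $\cl{c''}=0$ by (2.5.2). On the other hand, $c''$ is obtained from $c$ by raising the entries with $q_\ka>0$. Since $\cl c\ne0$, one of the corresponding factors in (2.5.2) is not invertible. So there is an index $i$ with $q_i>0$ and $c_i\in\Z_{\les0}$.

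For $\sigma$ as in (2.2.2), we get $\sigma q_i\in\Z$ and $\sigma d\in\frac\theta2+\Z$. By (2.2.1) this implies $\sigma\in\frac\theta2+\Z$, that is, $c\in\theta\ga+\Z^A$. If $\theta=1$, then $i\in S$ because $c_i$ is an integer. If $\theta=2$, then $i\in S$ because $q_i>0$ and all the $g_w$ are at most 1. The lemma follows.
\msn
{\bf 2.7.~Lemma.} {\it Assume $k\ges2j+2$, and let $c\in\N^A$ be admissible. Then $|c|\ges2j+1$ and $N\cl c\in\C[N]N\xi_2$.}
\msn
{\it Proof.} Let $r(c)$ be the number of nonzero entries of $c$. The $2j$ pairs $\{i-1,i\}$ with $i\notin S$ are disjoint. Each contains a nonzero entry of $c$, since $\pi(c)_i>0$.

Assume first $c_*>0$. Then $c\ges c'$, where $c'$ is the sum of $\ee_*$ and of one basis vector from each pair. All such vectors $c'$ are admissible, and $2\ga$ is one of them. Let $c''+\ee_{i-1}$ and $c''+\ee_i$ be two of them differing only in one pair. The $i$-th entry of $\pi(c'')$ is zero, and the others are positive. So (2.5.1) gives
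$$\cl{c''+\ee_{i-1}}+a_i\cl{c''+\ee_i}=0.$$
Thus $\cl{c'}\in\C\,\xi_2$. We conclude by (2.5.2) that
$$r(c)\ges2j+1,\q\q\cl c\in\C[N]\,N^{r(c)-2j-1}\xi_2.\leqno(2.7.1)$$

Assume now $c_*=0$. Then $c_{i-1}+c_i>0$ for every $i$, so $r(c)\ges n/2\ges2j+1$. By (2.5.2), $N\cl c$ is a scalar multiple of $\cl{c+\ee_*}$. The latter lies in $\C[N]N\xi_2$ by (2.7.1) applied to $c+\ee_*$. Since $|c|\ges r(c)$ in both cases, the lemma is proved.

\bs\bs
\vbox{\centerline{\bf \S3. The saturation of the deformed lattice}
\bsn
We define the deformation, and determine its effect on the filtration $G$. The key step is Proposition~(3.2).}
\msn
{\bf 3.1.~The deformation.} Let $m_0,\dots,m_j\in\N$ have sum $k$. Set
$$s_l:=\sum_{i>j-l}m_i\q(0\les l\les j+1),\q\q\LL:=\{l\mid1\les l\les j,\,\,s_l<k\}.$$
Thus $0=s_0\les s_1\les\cdots\les s_{j+1}=k$, and $s_{l+1}-s_l=m_{j-l}$. For $l\in\LL$, let $S_l$ consist of the first $s_l$ elements of $S$, and put
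$$\ga_l:=\ga+\sum_{w\in S_l}\ee_w,\q\q r_l:=s_l+l.$$
We have $1\les r_l<n$ and $|\ga_l|=j+\frac12+s_l\ges r_l+\frac12$. Division with remainder gives integral vectors $z_l,u_l$ with
$$\pi(\ga_l)=r_lz_l+u_l,\q\q u_l\in\{1,\dots,r_l\}^n.\leqno(3.1.1)$$
The entries of $\pi(\ga_l)$ are at least $M/2$. So, for $M$ large,
$$z_l\ges\pi(\ga'_l),\q\hbox{where}\q\ga'_l:=\Bigl(1-\frac{2n}M\Bigr)\frac{\ga_l}{r_l}\q\hbox{and}\q|\ga'_l|\ges1+\frac1{4n}.\leqno(3.1.2)$$
In particular the $z_l$ satisfy the hypotheses of Proposition~(2.4), and
$$f:=f_0+\sum_{l\in\LL}\tau_lx^{z_l}$$
is a $\mu$-constant deformation of $f_0$. We fix small nonzero $\tau_l$. From now on $G_\al$ refers to $f$, while $\cl c$ and $\xi_\theta$ still refer to $f_0$.

By (1.1.1) and (1.3.1), the $\C[N]$-module $G_\al$ is generated by the sums
$$\cl u^\tau_\al=\sum_{\nu\in\N^\LL}\frac{(-\tau)^\nu}{\nu!}\,\cl{c(u,\al,\nu)}\q\q(u\in\Z_{>0}^n),\leqno(3.1.3)$$
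where $c=c(u,\al,\nu)$ is defined by
$$\pi(c)=u+\sum_l\nu_lz_l,\q\q|c|=\al+|\nu|.$$
The monomial $x^{z_l}$ is designed so that the term $\nu_l=r_l$ for $u=u_l$ brings $N^{s_l}\xi_1$ down to the exponent $j+\frac12-l$. We must show that nothing more is brought down, by any form and any combination of the new monomials.
\msn
{\bf 3.2.~Proposition.} {\it Let $\al\in\frac\theta2+\Z$ with $0<\al\les n$, and let $c=c(u,\al,\nu)$ satisfy $\cl c\ne0$. Then}
$$c\in\theta\ga+\Z^A\q\hbox{\it and}\q c\ges\sum_{l\in\LL}\frac{\nu_l}{r_l}\,\ga_l.$$
\msn
{\it Proof.} The first assertion is Lemma~(2.6). We prove the second in three steps.
\skn
{\it Step 1: $\nu$ and $|c|$ are bounded.} Let $c^0\in\N^A$ be the entrywise integer part of $\sum_l\nu_l\ga'_l$. By (3.1.2) we have $\pi(c-c^0)\ges u$, so $c-c^0$ is admissible. By (2.5.2), $\cl c$ lies in $\C[N]\cl{c-c^0}$. Hence $\cl{c-c^0}\ne0$ and $|c|>|c^0|$. This gives
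$$n+|\nu|\,\ges\,|c|\,>\,\Bigl(1+\frac1{4n}\Bigr)|\nu|-(n+1).$$
So $|\nu|$ and $|c|$ are at most a constant $C$ depending only on $n$.
\skn
{\it Step 2: $c$ can be read off from $u':=\pi(c)$.} Take $w\in S$ with $c_w\in\Z_{\les0}$ by Lemma~(2.6). Let $v$ be the linear form in (2.3.1). Then
$$0<v(u')=|c|+c_w\bigl(v(p_w)-1\bigr).$$
Since $v(p_w)-1>C$ for $M$ large, we get $c_w=0$ and $v(u')\les C$. By (2.3.1), the positive numbers $u'_i/a_i$ ($i\ne w$) and $u'_w/b_w$ are therefore at most $2C$. Now (2.1.2) says
$$\frac{u'_i}{a_i}=c_i+\frac{c_{i-1}}{a_i}+\frac{b_i}{a_i}\,c_*\q(i\ne w),\q\q\frac{u'_w}{b_w}=c_*+\frac{c_{w-1}}{b_w}.$$
This is a linear system for the $n$ unknowns $c_i$ ($i\ne w$) and $c_*$. Its matrix differs from the identity by entries of size at most $1/M$. Hence
$$c_i=u'_i/a_i+o(1)\q(i\ne w),\q\q c_*=u'_w/b_w+o(1).\leqno(3.2.1)$$
\skn
{\it Step 3: conclusion.} Set $y:=\sum_l(\nu_l/r_l)\ga_l$. This vector is non-negative, and is bounded by Step~1. By (3.1.2) we have $u'\ges(1-o(1))\pi(y)$, and by (2.1.2) we have $\pi(y)_i\ges a_iy_i+b_iy_*$ for all $i$. Together with (3.2.1), this gives $c_\ka\ges y_\ka-o(1)$ for $\ka\ne w$. It also gives
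$$(1-o(1))\,y_w\les u'_w/a_w\les2C/M,$$
so that $c_w=0\ges y_w-o(1)$ as well. But the entries of $c-y$ are integral multiples of $1/(2\cdot n!)$. Hence $c\ges y$ for $M$ large, as claimed.
\ms
For the given $\theta$, we now set
$$\al_l:=\theta\bigl(j+\tfrac12-l\bigr),\q\q E_l:=\C[N]\,N^{s_l}\xi_\theta\q\q(0\les l\les j+1).$$
Note that $\al_0\les n$. Since $N^k=0$ by Proposition~(2.4), we have $E_l=0$ unless $l\in\LL\cup\{0\}$.
\msn
{\bf 3.3.~Lemma.} {\it In the situation of Proposition~$(3.2)$, let $L$ be the largest $l$ with $\nu_l\ne0$, and set $L=0$ if $\nu=0$. Then the following hold.
\skn
{\rm(i)} We have $\al\ges\al_L$. If $L\ges1$ and $\al=\al_L$, then $\nu_L=\theta r_L$ and the other $\nu_l$ vanish.
\skn
{\rm(ii)} We have $\cl c\in E_L$, except possibly if $(\theta,L)=(2,0)$. In all cases $N\cl c\in NE_L$.}
\msn
{\it Proof.} Proposition~(3.2) gives $c\ges0$. So the case $(\theta,L)=(2,0)$ is Lemma~(2.7). In the other cases the entries of $c$ outside $S$ are positive, hence $c\in\theta\ga+\N^A$. If $L\ges1$, then moreover $c_w>0$ for $w\in S_L$. So (ii) follows from (2.5.4).

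For (i), set $\rho_l:=\nu_l/r_l$ and $\rho:=\max\bigl(\theta,\sum_l\rho_l\bigr)$. Each of the $2j+1$ entries of $c$ outside $S$ is at least $\rho/2$. The entries in $S$ have sum at least $\sum_l\rho_ls_l$. As $|\nu|=\sum_l\rho_l(s_l+l)$, we obtain
$$\al=|c|-|\nu|\,\ges\,\bigl(j+\tfrac12\bigr)\rho-\sum_ll\rho_l\,\ges\,\bigl(j+\tfrac12-L\bigr)\rho\,\ges\,\al_L.$$
If $L\ges1$ and equality holds throughout, then $\rho=\theta$ and $\sum_ll\rho_l=L\rho$. This forces $\rho_L=\theta$, and $\rho_l=0$ for $l\ne L$. The lemma follows.
\msn
{\bf 3.4.~Proposition.} {\it We have $E_l\subset G_{\al_l}$ for $0\les l\les j+1$.}
\msn
{\it Proof.} We use decreasing induction on $l$. There is nothing to prove unless $l\in\LL\cup\{0\}$. Consider the sum (3.1.3) with $\al=\al_l$, taking $u=\theta u_l$ if $l\in\LL$, and $u=\pi(\theta\ga)$ if $l=0$. It belongs to $G_{\al_l}$.

By Lemma~(3.3)(i), every nonzero term has $L\ges l$. The terms with $L>l$ lie in $E_L\subset G_{\al_L}\subset G_{\al_l}$, by Lemma~(3.3)(ii) and the inductive hypothesis. Only one term with $L=l$ remains, and it must then lie in $G_{\al_l}$ too. For $l=0$ this term is $\xi_\theta$. For $l\in\LL$ it has $\nu_l=\theta r_l$, hence $c=\theta\ga_l$ by (3.1.1), and its scalar coefficient is nonzero because $\tau_l\ne0$. In both cases it generates $E_l$ over $\C[N]$, by (2.5.4). This completes the induction.

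\bs\bs
\vbox{\centerline{\bf \S4. Proofs of the main theorems}
\bsn
We deduce the results stated in the introduction, and end with two remarks and an example.}
\msn
{\bf 4.1.~Proof of Theorem~2.} Take first $\theta=1$. By Lemma~(3.3)(ii), every term of (3.1.3) with $\al=n-\frac12$ lies in $E_0$. So $H_{-1}=E_0=\C[N]\xi_1$ by (1.2.2). Together with Proposition~(2.4), this proves (a).

For $0\les l\les j$, Lemma~(3.3) shows that each term of (3.1.3) with $\al=\al_l$ lies in some $E_L$ with $L\ges l$. So $G_{\al_l}\subset E_l$, and equality holds by Proposition~(3.4). In other words,
$$G_{i+1/2}=N^{m_{i+1}+\cdots+m_j}H_{-1}\q\q(0\les i\les j).\leqno(4.1.1)$$
Hence $G_{i+1/2}/G_{i-1/2}$ is a Jordan block of size $m_i$ for $0\les i\les j$, and vanishes for the other $i$. By (1.1.2), the roots of $\bt_f(s)$ in $\frac12+\Z$ are as in (2).

Set $m:=\max_im_i\ges1$. By Proposition~(2.4), the roots outside $\frac12\Z$ are simple, and so are the integral roots if $k\les2j+1$. Assume $k\ges2j+2$, and take $\theta=2$. By (1.1.2) and (1.2.2), it remains to show that $N^mG_\al\subset G_{\al-1}$ for the integers $\al\in[1,n]$. Let $\cl c$ be a nonzero term of (3.1.3). We have $s_{L+1}-s_L\les m$ and $\al_{L+1}=\al_L-2$. So Lemma~(3.3) and Proposition~(3.4) give
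$$N^m\cl c\,\in\,N^mE_L\,\subset\,E_{L+1}\,\subset\,G_{\al_{L+1}}\,\subset\,G_{\al-1}.$$
Theorem~2 is proved.
\msn
{\bf 4.2.~Proof of Theorem~1.} For $n=1$ the only triple is $(1,1,1)$, in agreement with (1). Assume $n\ges2$.

Let $f$ be given, with $m=m(f)$ and $k=k(f)$. By (1.1.2) we have $m\les k$, and $N^mG_\al\subset G_{\al-1}$ for all $\al$. The operator $N^{k-1}$ is nonzero on $H_{\ne1}$ or on $H_1$. The quotient of that space by ${\rm Ker}\,N^{k-1}$ is its top graded piece for $W$. It is a nonzero Hodge structure of weight at least $n+k-2$. By Hodge symmetry, $F^p$ does not vanish on it for $p:=\lceil(n+k-2)/2\rceil$. So there are $\la$ and $\xi\in F^pH_\la$ with $N^{k-1}\xi\ne0$. By (1.2.1) we have
$$\xi\in G_{\be+i}\q\hbox{with}\q\be\in(0,1],\q i=n-1-p=\Bigl\lfloor\frac{n-k}2\Bigr\rfloor.$$
Then $N^{m(i+1)}\xi\in G_{\be-1}=0$, and hence $k\les m(i+1)$. This proves (1).

Conversely, assume (1), and set $j:=\lceil k/m\rceil-1$, so that $n\ges k+2j$. If $k=1$, a non-degenerate quadratic form will do. Let $k\ges2$. Since we can add squares by (1.1), we may assume $n=k+2j$. If $j=0$, then $m=k=n$. The monodromy of
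$$f=(x_1\cdots x_n)^2+x_1^{2n+2}+\cdots+x_n^{2n+2}$$
has a Jordan block of size $n$ by \cite{Ma1}, and the inequalities just proved force $m(f)=k(f)=n$. If $j\ges1$, we apply Theorem~2 with
$$m_0=\cdots=m_{j-1}=m,\q\q m_j=k-jm\in[1,m].$$
We get $k(f)=k$ by (a), and $m(f)=m$ by (b). Theorem~1 is proved.
\msn
{\bf 4.3.~Proofs of the corollaries.} Corollary~1 is the case $m=1$ of Theorem~1, since a quasi-unipotent operator has finite order exactly when it is semisimple. In Corollary~2 we have $m_j>0$. So (4.1.1) gives $G_{j-1/2}\subset NH_{-1}$ and $G_{j+1/2}=H_{-1}$. The assertion follows from (1.1.3).
\msn
{\bf 4.4.~Remark.} Non-isolated singularities give no further triples, if $k(f)$ is defined as the nilpotency order of $N$ on the perverse sheaf of vanishing cycles near $0$. To see this, we use the corresponding $\D$-modules $\Mt_f^\be$ ($\be\in(0,1]$) with their filtration $G_i$, as in \cite{Sa3}. By \cite[(1.3.7), (1.4.5), and Proposition~1]{Sa3}, we have $N^mG_i\subset G_{i-1}$ and $G_{-1}=0$. The Hodge filtration $F_i$ is induced by $\sum_{h\les i}\OO\,\dd_t^hf^s$, so $F_i\subset G_i$.

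By \cite{Sa1}, the quotient of $\bigoplus_{\be<1}\Mt_f^\be$ or of $\Mt_f^1$ by ${\rm Ker}\,N^{k-1}$ underlies a nonzero pure Hodge module of weight at least $n+k-2$. Take a direct factor with strict support, of dimension $e$. It is generically a variation of Hodge structure of weight at least $n+k-2-e$, and $F_i$ is nonzero on the factor if $F^{n-1-e-i}$ is nonzero on this variation. By Hodge symmetry this happens for some $i\les(n-k-e)/2$. Then $N^{k-1}G_i\ne0$, and (1) follows as in (4.2).
\msn
{\bf 4.5.~Remark.} It is shown in \cite{LY} that, at the smallest root of $b_f(s)$ in a class modulo $\Z$, the distribution $|f|^{2s}$ has a pole whose order is the nilpotency order of $N$ for that class. Take $j=k-1$ and $m_0=\cdots=m_j=1$ in Theorem~2. We then get an isolated singularity in $3k-2$ variables with $\bt_f(s)$ squarefree, such that $|f|^{2s}$ has a pole of order $k$ at the simple root $-k+\frac12$.
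\msn
{\bf 4.6.~Example.} The first negative case in Corollary~1 is $k=2$, $j=1$, $m_0=m_1=1$, with $S=\{1,3\}$. The construction gives
$$f=x_1^{a_1}x_2+x_2^{a_2}x_3+x_3^{a_3}x_4+x_4^{a_4}x_1+x_1^{b_1}x_3^{b_3}+\tau x^z,$$
where the exponents are as in Lemma~(2.2) with $M$ large, and $z$ is determined by
$$2z+u=\Bigl(a_1+\frac{b_1+1}2,\,\,\frac{a_2}2+1,\,\,\frac{b_3+1}2,\,\,\frac{a_4}2\Bigr),\q\q u\in\{1,2\}^4.$$
The monodromy has a Jordan block of size 2 for the eigenvalue $-1$, and its other eigenvalues are simple. For $\tau=0$, the number $-\frac32$ is a double root of $\bt_f(s)$. For small $\tau\ne0$, it splits into the simple roots $-\frac12$ and $-\frac32$, and $\bt_f(s)$ is squarefree.

\begin{thebibliography}{MTV}
\bibitem[AGV]{AGV} Arnold, V.I., Gusein-Zade, S.M. and Varchenko, A.N., Singularities of differentiable maps, Vol.~II, Birkh\"auser, Boston, 1988.
\bibitem[Ek]{Ek} Ekedahl, T., An infinite version of the Chinese remainder theorem, Comment.\ Math.\ Univ.\ St.\ Paul.\ 40 (1991), 53--59.
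\bibitem[GKZ]{GKZ} Gelfand, I.M., Kapranov, M.M. and Zelevinsky, A.V., Generalized Euler integrals and $A$-hypergeometric functions, Adv.\ Math.\ 84 (1990), 255--271.
\bibitem[LY]{LY} L\H{o}rincz, A.C. and Yang, R., Filtrations on $D$-modules and multiplicities of roots of Bernstein-Sato polynomials, arXiv:2609.05215.
\bibitem[Ma1]{Ma1} Malgrange, B., Letter to the editors, Invent.\ Math.\ 20 (1973), 171--172.
\bibitem[Ma2]{Ma2} Malgrange, B., Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee, Lect.\ Notes in Math.\ 459, Springer, Berlin, 1975, 98--119.
\bibitem[MTV]{MTV} Melle-Hern\'andez, A., Torrelli, T. and Veys, W., On `maximal' poles of zeta functions, roots of $b$-functions and monodromy Jordan blocks, arXiv:0910.1236.
\bibitem[PS]{PS} Poonen, B. and Stoll, M., The Cassels-Tate pairing on polarized abelian varieties, Ann.\ of Math.\ 150 (1999), 1109--1149.
\bibitem[Sa1]{Sa1} Saito, M., Modules de Hodge polarisables, Publ.\ RIMS, Kyoto Univ.\ 24 (1988), 849--995.
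\bibitem[Sa2]{Sa2} Saito, M., On the structure of Brieskorn lattice, Ann.\ Inst.\ Fourier 39 (1989), 27--72.
\bibitem[Sa3]{Sa3} Saito, M., $D$-modules generated by rational powers of holomorphic functions, Publ.\ RIMS, Kyoto Univ.\ 57 (2021), 867--891.
\bibitem[SS]{SS} Scherk, J. and Steenbrink, J.H.M., On the mixed Hodge structure on the cohomology of the Milnor fibre, Math.\ Ann.\ 271 (1985), 641--665.
\bibitem[St]{St} Steenbrink, J.H.M., Mixed Hodge structure on the vanishing cohomology, in Real and complex singularities, Sijthoff and Noordhoff, Alphen aan den Rijn, 1977, 525--563.
\bibitem[Va1]{Va1} Varchenko, A.N., Zeta-function of monodromy and Newton's diagram, Invent.\ Math.\ 37 (1976), 253--262.
\bibitem[Va2]{Va2} Varchenko, A.N., Gauss-Manin connection of isolated singular point and Bernstein polynomial, Bull.\ Sci.\ Math.\ 104 (1980), 205--223.
\bibitem[Va3]{Va3} Varchenko, A.N., Asymptotic Hodge structure in the vanishing cohomology, Math.\ USSR Izv.\ 18 (1982), 469--512.
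\end{thebibliography}
\end{document}
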